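\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}

\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ej}[teo]{Example}

\newcommand{\p}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of the I-test]{A short proof of the I-test for asphericity and diagrammatic reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Barmak and Minian proved that a group presentation which satisfies their I-test is diagrammatically reducible and aspherical. We derive diagrammatic reducibility from the definitions in one paragraph, by walking through the faces of a spherical diagram. The same walk proves asphericity. It also proves their extended test, and it shows that the orderings of rows and columns in the I-test can be replaced by a weaker condition which involves no orderings.
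\end{abstract}

\maketitle

\section{Introduction}

A connected $2$-complex is aspherical if its homotopy groups vanish in degrees greater than one. Asphericity is hard to recognize from a group presentation, and it is often established through a stronger, combinatorial property which goes back to Sieradski \cite{Si} and Gersten \cite{Ger}. A $2$-complex is \emph{diagrammatically reducible} (DR) if every combinatorial map from a $2$-sphere to it folds two adjacent faces onto each other. This property also has consequences for the solvability of equations over groups \cite{Ger}.

The classical tests for diagrammatic reducibility rely on curvature. In \cite{BM} Barmak and Minian found a criterion of another kind, the \emph{I-test}, which compares the values of a homomorphism to $\R$ on the final segments of the relators. Their main result is that a presentation which satisfies the I-test is aspherical and DR \cite[Theorems 2.6 and 2.8]{BM}. With it they extended theorems of Howie on labeled oriented trees \cite{Ho} and of Gersten on Adian presentations \cite{Ger}. Their proof describes the second homotopy group by an infinite system of linear equations, applies a double minimization to a solution of the system, and reinterprets this argument in terms of collapses of subcomplexes of the universal cover. A theorem of Corson and Trace \cite{CT} then gives diagrammatic reducibility.

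In this paper we give a direct proof. The I-test marks one letter in each relator, and so one side in each face of a spherical diagram. Walk through the diagram, leaving every face by its marked side. The walk must close up, and if the diagram has no fold it yields a loop of negative weight, which cannot exist on a sphere. This proof of diagrammatic reducibility needs no covering spaces, linear equations, extremal cells or collapses, and it quotes no earlier result.

The proof is in Section \ref{sectest}. In Section \ref{secprevious} we compare it with the original one, from which the marked letters are taken, and with related arguments of Helfer and Wise \cite{HW} and others. In the last section, which is not needed for the main theorem, we apply the same walk to more general tests.

\section{The I-test}\label{sectest}

Let $\p=\langle x_1,\ldots,x_n \mid r_1,\ldots,r_m\rangle$ be a presentation of a group $G$. The relators need not be reduced. An \emph{occurrence} of $x_i$ is a position in one of the relators which is occupied by $x_i$ or $x_i^{-1}$. To an occurrence $a$ we attach a word $s(a)$ as follows, where $a$ is the position of the displayed letter:
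$$s(a)=x_iw \ \text{ if } r_j=ux_iw, \qquad\qquad s(a)=w \ \text{ if } r_j=ux_i^{-1}w.$$

Write $q(w)\in\Z^n$ for the vector of total exponents of a word $w$, and let $v\in\R^n$ be orthogonal to all the $q(r_j)$. The \emph{weight} $\overline{w}=\langle q(w),v\rangle$ then defines a homomorphism $G\to\R$. The \emph{weight matrix} $M$ is the $n\times m$ matrix whose entry $M_{i,j}$ lists, with repetitions, the numbers $\overline{s(a)}$ for the occurrences $a$ of $x_i$ in $r_j$. The following is \cite[Definition 2.5]{BM}, with the orderings of rows and columns absorbed into the numbering.

\begin{defi}\label{defitest}
The presentation $\p$ satisfies the \emph{I-test} if $n\ge m$ and one can choose $v$, and renumber the generators and the relators, so that for every $1\le i\le m$
\begin{enumerate}
\item $M_{i,i}$ is non-empty,
\item its maximum is the maximum of the $i$-th row of $M$, and
\item this maximum appears only once in $M_{i,i},M_{i,i+1},\ldots,M_{i,m}$ together.
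\end{enumerate}
\end{defi}

In this situation we \emph{mark} the occurrence $a_i$ of $x_i$ in $r_i$ which attains the maximum. Conditions (2) and (3) say that if $b\neq a_i$ is an occurrence of $x_i$ in $r_j$, then
\begin{equation}\label{star}
\overline{s(a_i)^{-1}s(b)}\le 0, \text{ and the inequality is strict unless } j<i. \tag{$*$}
\end{equation}

Let $K$ be the standard $2$-complex of $\p$ and let $X\to K$ be a combinatorial map. The edges of $X$ are oriented and labeled by generators, so edge paths in $X$ spell words. Each face of $X$ is a copy of the polygon of some relator $r_j$, and we call $j$ its \emph{type}. The face has a \emph{base point}, where the reading of $r_j$ begins and ends, and the sides of its polygon are labeled by the occurrences in $r_j$, one side for each. By definition, $s(a)$ is the word read around the face from the initial vertex of the edge at side $a$ to the base point.

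A \emph{spherical diagram} is a combinatorial map $C\to K$, where $C$ is a cell structure on $S^2$. Exactly two sides meet along each edge of $C$, and the edge is a \emph{fold} if they are labeled by the same occurrence. In that case they belong to different faces, since no face has two sides with the same label, and these faces are mirror images of each other across the edge. The complex $K$ is DR if every spherical diagram has a fold.

\begin{teo}[Barmak--Minian]\label{maindr}
If $\p$ satisfies the I-test, then $K$ is DR.
\end{teo}

\begin{proof}
Suppose that a spherical diagram $C\to K$ has no fold. Start at any face and walk from face to face, always leaving by the marked side. On leaving a face of type $i$ we enter a face of some type $j$ through a side labeled by an occurrence $b$ of $x_i$, and $b\neq a_i$ because the edge crossed is not a fold. Join the base point of the first face to that of the second, through the initial vertex of this edge, by the path which spells $s(a_i)^{-1}s(b)$. Since $C$ is finite, the walk visits some face twice, and the paths of the steps between these two visits form a loop. The type cannot decrease at every one of these steps, so by \eqref{star} the loop spells a word of negative weight. But $C$ is simply connected, so this word is trivial in $G$ and its weight is zero, a contradiction.
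\end{proof}

It is well known that DR complexes are aspherical \cite{Ger}. We do not need to quote this, because the walk can be taken in the universal cover $\widetilde{K}$ as well.

\begin{teo}[Barmak--Minian]\label{mainasph}
If $\p$ satisfies the I-test, then $K$ is aspherical.
\end{teo}

\begin{proof}
By the Hurewicz theorem it suffices to see that $\widetilde{K}$ has no cellular $2$-cycle $z\neq0$. Take a face in the support of such a cycle. Since $\partial z=0$, the edge at its marked side carries a second side of a face of the support. The two sides have different labels, because $\widetilde{K}\to K$ is locally injective. So the walk of the previous proof can be continued indefinitely within the support of $z$. This support is finite and $\widetilde{K}$ is simply connected, and we reach the same contradiction.
\end{proof}

\begin{ej}\label{torus}
Let $\p=\langle x,y\mid xyx^{-1}y^{-1}\rangle$ and $v=(0,1)$. Then $M_{1,1}=\{0,-1\}$ and the first letter of the relator is marked. In a diagram without folds the walk runs along a corridor of squares glued by their $x$-edges. Every step represents $y^{-1}\in G$ and has weight $-1$, so the corridor cannot close up.
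\end{ej}

\section{Relationship with previous arguments}\label{secprevious}

The only earlier proof of Theorem \ref{maindr} that we know is the one in \cite[Section 2]{BM}. It has four stages.
\begin{enumerate}
\item The group $\pi_2(K)$ is identified with the finitely supported solutions of a linear system whose unknowns are indexed by $G\times\{1,\ldots,m\}$.
\item In a nonzero solution one selects the nonzero unknowns of least weight, and among them one whose relator comes first. Some equation is shown to have this unknown as its only nonzero term.
\item This argument is seen to prove a stronger statement, called property (p), which is translated into the existence of free faces in the finite $2$-dimensional subcomplexes of $\widetilde{K}$.
\item One applies the easier implication of \cite[Theorem 2.4]{CT}, according to which $K$ is DR exactly when all finite subcomplexes of $\widetilde{K}$ collapse to graphs.
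\end{enumerate}
Working on the sphere removes stages (1), (3) and (4). From stage (2) we keep the marked occurrences and the comparison \eqref{star}, which is the hypothesis itself. The double minimization is replaced by the fact that a walk in a finite set repeats itself, so we neither assign weights to cells nor order them. The two arguments are related: the extremal cell of \cite{BM} is a cell at which the walk of Theorem \ref{mainasph} would have to stop.

The ingredients of the walk have other precedents. In Example \ref{torus} it is the familiar argument with corridors in van Kampen diagrams. A distinguished edge in each $2$-cell is part of the definition of the slim complexes of Helfer and Wise, where it is singled out by an invariant preorder on the edges of the universal cover. They also use a maximal edge of a disc diagram to find a cancelable pair \cite[Definition 2.1 and Lemma 7.3]{HW}. Directed graphs on the $2$-cells of a complex, and their cycles, appear in the study of stackings by Bamberger, Carrier, Gaster and Wise \cite[Section 4]{BCGW}; see Ta Shma \cite{TS} for later developments.

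Barreto and Minian \cite{BaM1,BaM2} obtain local indicability and non-positive immersions, and hence asphericity, from a condition akin to the I-test. They assume that the relators are cyclically reduced and that $H_1(G)$ is nontrivial and free abelian of rank $n-m$, and they rely on Howie's theory of locally indicable groups.

\section{An extension of the test}\label{secextended}

Weights enter the proof of Theorem \ref{maindr} only at the end, to show that a certain word is nontrivial in $G$. We record what the walk gives without them.

\begin{defi}
A \emph{marking} of $\p$ is a choice of an occurrence $a_i$, of any generator, in each relator $r_i$. Its \emph{graph} $\Gamma$ has vertices $1,\ldots,m$. For each occurrence $b\neq a_i$ of the generator of $a_i$, say in $r_j$, it has an arrow $b:i\to j$ with label $s(a_i)^{-1}s(b)\in G$. The label of a directed path is the product of the labels of its arrows. The marking is \emph{essential} if no closed directed path of positive length has label $1$.
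\end{defi}

\begin{teo}\label{essential}
If $\p$ has an essential marking, then $K$ is DR and aspherical.
\end{teo}

\begin{proof}
Walk as before in a spherical diagram without folds, or in the support of a nonzero $2$-cycle of $\widetilde{K}$. Each step determines an arrow of $\Gamma$. The steps between two visits to the same face give a closed directed path whose label is spelled by a loop in a simply connected complex. This label is $1$, a contradiction.
\end{proof}

In the present language, $\p$ satisfies the \emph{extended test} of \cite[Definition 6.1]{BM} if there are a marking, a poset $P$ and a map $\varphi:G\times\{1,\ldots,m\}\to P$ such that
\begin{enumerate}
\item[(a)] $\varphi(h,i)\le\varphi(h',j)$ implies $\varphi(gh,i)\le\varphi(gh',j)$ for all $g\in G$, and
\item[(b)] $\varphi(s(a_i),i)>\varphi(s(b),j)$ for every arrow $b:i\to j$.
\end{enumerate}
The next result shows that Theorem \ref{essential} is a version without posets of \cite[Proposition 6.2]{BM}, which states that this test implies diagrammatic reducibility.

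\begin{prop}
A presentation satisfies the extended test if and only if it has an essential marking.
\end{prop}

\begin{proof}
Assume (a) and (b). Translations are invertible, so (a) holds for strict inequalities too. By (b), $\varphi(g,i)>\varphi(gw,j)$ for every $g\in G$ and every arrow $i\to j$ with label $w$. A closed directed path at $i$ of positive length with label $1$ would then give $\varphi(1,i)>\varphi(1,i)$.

Conversely, given an essential marking, put $(g,i)>(gw,j)$ whenever there is a directed path of positive length from $i$ to $j$ with label $w$. This relation on $P=G\times\{1,\ldots,m\}$ is transitive and irreflexive, and the identity map satisfies (a) and (b).
\end{proof}

Essential markings can be found in the weight matrix without ordering its rows or columns. Fix $m$ of the generators. A \emph{transversal} is a marking $a_1,\ldots,a_m$ which uses each of these generators once. Its weight is $\sum_i\overline{s(a_i)}$.

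\begin{teo}\label{transversal}
Suppose that, for some vector $v$ orthogonal to all the $q(r_j)$ and some set of $m$ generators, there is exactly one transversal of maximum weight. Then $K$ is DR and aspherical.
\end{teo}

\begin{proof}
Mark this transversal. Consider a simple directed cycle of $\Gamma$ with vertices $i_1,\ldots,i_p$, $p\ge1$, in which the arrow $b_t$ starts at $i_t$. The occurrences $b_1,\ldots,b_p$ involve the same generators and the same relators as $a_{i_1},\ldots,a_{i_p}$. Exchanging one list for the other gives a different transversal, so $\sum_t\overline{s(b_t)}<\sum_t\overline{s(a_{i_t})}$. Thus the label of the cycle has negative weight. The arrows of any closed directed path split into simple cycles, so the marking is essential and Theorem \ref{essential} applies.
\end{proof}

\begin{obs}
The I-test is a special case. Indeed, by \eqref{star} its marking is a transversal of maximum weight on $x_1,\ldots,x_m$. In any transversal of the same weight, the occurrence of $x_i$ either is $a_i$ or lies in some $r_j$ with $j<i$, and by induction on $i$ it is $a_i$. Note also that a cyclic permutation of a relator adds a constant to its column of $M$, so it does not affect the hypothesis of Theorem \ref{transversal}.
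\end{obs}

\begin{ej}
The presentation
$$\p=\langle x,y,z\mid xzx^{-1}yzy^{-1}z^{-1}y^{-1},\ xy^{-1}x^{-1}y^{-1}xy\rangle$$
is shown to be DR in \cite[Example 6.9]{BM} by means of the Dehornoy ordering of the braid group $B_4$. The vectors orthogonal to $q(r_1)$ and $q(r_2)$ are the multiples of $v=(-1,-1,-1)$, whose weight matrix is
$$\begin{array}{c|cc}
 & r_1 & r_2\\ \hline
x & 0,1 & 0,-1,-2\\
y & 1,2,0 & 0,-2,-1\\
z & 1,2,1 & \emptyset
\end{array}$$
The I-test fails. For a positive multiple of $v$ the second column contains no row maximum, and for the other multiples every row maximum in the first column is repeated within its entry. However, a transversal on $x,z$ must take $z$ from $r_1$ and $x$ from $r_2$, and only one such transversal has the maximum weight $2+0$. By Theorem \ref{transversal}, $\p$ is DR.
\end{ej}

\end{document}
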